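\documentclass[runningheads]{llncs}
\usepackage{cite,mathptmx,amsmath,tikz,hyperref}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\title{Simpler Constructions for Optimal 3D Angular Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Eppstein, L\"offler, Mumford, and N\"ollenburg. Graphs of maximum degree three have crossing-free three-dimensional drawings with angular resolution $120^\circ$ and two bends per edge. We obtain them by placing the vertices on regular tetrahedra and line segments, and then bending every edge by a single rule. Graphs of maximum degree four have such drawings with angular resolution $109.5^\circ$ and three bends per edge. We obtain them by placing the vertices on a line and using three fixed edge shapes. This also shrinks the grid from $16n/3\times16n/3\times16n$ to $4n\times4n\times4n$.
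\end{abstract}

\section{Introduction}

An edge of a drawing is easiest to trace when it makes no sharp turn and is well separated from the other edges at its endpoints. Both qualities are measured by the \emph{angular resolution}, the smallest angle between two segments that meet at a vertex or a bend. In three dimensions, a vertex of degree three limits this angle to $120^\circ$, and a vertex of degree four limits it to the tetrahedral angle $\arccos(-1/3)\approx109.5^\circ$.

Eppstein, L\"offler, Mumford, and N\"ollenburg~\cite{ELMN10,ELMN13} proved that these limits can always be attained, with two and three bends per edge respectively. We know of no other proofs of their theorems. For degree three, the proof in~\cite{ELMN10} contracts triangles, draws $K_4$ separately, and grows the drawing upwards while maintaining a system of vertical rays. Cycles, vertices with at most two drawn neighbors, and vertices with three drawn neighbors each have their own geometric construction. For degree four, it builds a two-dimensional orthogonal drawing from two vertex orders, adjusts the orders so that no edge bends at its midpoint, and lifts the result into space.

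Our starting point is that, for degree three, it is enough to choose the positions of the vertices well. If the three edges at each vertex point to within less than $60^\circ$ of an ideal triple of directions, then one bend near each end of each edge corrects the error. Suitable positions come from an ear decomposition that starts from subdivisions of $K_4$. Triangles, bridges, and $K_4$ itself then need no separate treatment, and crossings are excluded by general position and convexity. We prove the following:
\begin{itemize}
\item Every $n$-vertex graph of maximum degree four has a drawing on a $4n\times4n\times4n$ grid with three bends per edge, in which every segment is parallel to a long diagonal of the grid cubes and every angle is $\arccos(-1/3)$ (Theorem~\ref{thm:four}).
\item Every graph of maximum degree three has a drawing with angular resolution $120^\circ$ and two bends per edge (Theorem~\ref{thm:three}). As in~\cite{ELMN10}, angles at bends may exceed $120^\circ$, and this drawing is not on a grid.
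\end{itemize}
The two proofs are independent. We do not revisit the additional result of~\cite{ELMN10} on three-bend grid drawings of degree-three graphs.

Throughout, graphs are finite and simple. A \emph{drawing} maps the vertices to distinct points of space and the edges to simple polygonal paths, which meet each other and the vertices only at their own endpoints. Every graph of maximum degree at most $\Delta$ is a subgraph of a $\Delta$-regular graph: take two copies, join each vertex of degree less than $\Delta$ to its copy, and repeat.

\section{Degree four: three bends with collinear vertices}

We keep the combinatorial part of the construction in~\cite{ELMN10}, which in turn draws on Duncan, Eppstein, and Kobourov~\cite{DEK04}. The graph is split into two subgraphs of maximum degree two, each subgraph gets its own half-space, and the ends of the edges are labeled alternately, with one exceptional edge in each odd cycle. The geometry is different. We put the vertices on a line, as Eades, Symvonis, and Whitesides~\cite{ESW00} and Wood~\cite{Woo04} do for orthogonal drawings, and their order is arbitrary.

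Number the vertices $1,\dots,n$ and place vertex $v$ at $P_v=(4v,2v,0)$. The vectors
\[
A=(1,1,1),\quad B=(-1,-1,1),\quad C=(1,-1,-1),\quad D=(-1,1,-1)
\]
sum to zero, and any two of them form the angle $\arccos(-1/3)$.

\begin{lemma}\label{lem:half}
Every graph of maximum degree two on $\{1,\dots,n\}$ has a drawing with each vertex $v$ at $P_v$ and with the following properties:
\begin{itemize}
\item Each edge has three bends, at integer points and with angle $\arccos(-1/3)$, and each of its segments is parallel to $A$, $B$, $C$, or $D$.
\item The edges at a vertex leave it in distinct directions from $\{A,D\}$.
\item Apart from the vertices, the drawing lies in the open half-space $2y>x$.
\item The drawing lies in the box $[3,4n+2]\times[2,3n+1]\times[-2n,2n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Write each edge as $uv$ with $u<v$, and let $\ell=v-u$. We give each edge a type $AA$, $AD$, or $DD$, naming the directions in which it leaves $u$ and $v$. Along a path or an even cycle, alternate $AA$ and $DD$. In an odd cycle, give type $AD$ to the edge $uv$ from the smallest vertex to its larger neighbor, so that $\ell\ge2$. Then alternate along the rest of the cycle, starting with $DD$ at $u$ and ending with $AA$ at $v$. No direction is used twice at a vertex.

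Route each edge from $P_u$ by the four steps listed below. The last two columns, in which $\pi(x,y,z)=(2y-x,z)$, will be used to exclude crossings.
\[
\begin{array}{c|llll|c|c}
\text{type}&\multicolumn{4}{c|}{\text{steps}}&\ \pi(\text{second bend})\ &\ \text{plane of steps 2 and 3}\\ \hline
AA\ &\ (2\ell+2)A,\ &-\ell B,&\ell C,&-2A&(3\ell+2,\ \ell+2)&x+z=4v+4\\
AD\ &\ (2\ell-1)A,&-(\ell+1)B,\ &(\ell-1)C,\ &-D&(3\ell,\ \ell-2)&x+z=4v-2\\
DD\ &\ D,&-2\ell B,&\ell A,&-(\ell+1)D\ &\ (2\ell+3,\ -2\ell-1)\ &x-y=2u-2
\end{array}
\]
In each row the steps are nonzero and sum to $\ell(4,2,0)=P_v-P_u$. Consecutive steps use different vectors with opposite signs, so each bend has angle $\arccos(-1/3)$. Adding up the steps shows that the route satisfies $4u-1\le x\le4v+2$, $2u\le y\le2v+\ell+2$, and $|z|\le2\ell+2$. Since $\ell\le n-1$, it lies in the stated box.

Call the first and last segments of a route its \emph{legs}, and the remainder, without the first and third bends, its \emph{middle}. The projection $\pi$ maps every vertex to the origin and every leg into the ray through $\pi(A)=(1,1)$ or $\pi(D)=(3,-1)$. These rays have slopes $1$ and $-1/3$, and they cut the open right half-plane into three open convex sectors (Figure~\ref{fig:sectors}). By the table, the second bend projects into the central sector for types $AA$ and $AD$, and into the lowest sector for type $DD$. The other two bends project to the boundary of the same sector, so the whole middle projects into that sector. This proves the half-space property, and shows that no middle meets a leg or a vertex.

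Two legs with the same direction lie on distinct parallel lines. Two legs with different directions project to different rays, so they can share only a vertex. A leg contains no vertex but its own. Finally, two middles in the same sector lie in parallel planes. These planes are distinct, because a vertex is the upper end of at most one edge of each type and the lower end of at most one edge of type $DD$, and because $4v+4$ and $4v'-2$ differ modulo $4$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.3]
\draw[dotted] (0,-5.5)--(0,7);
\draw[gray,->] (0,0)--(7.2,7.2) node[right,black]{$\pi(A)$};
\draw[gray,->] (0,0)--(11.4,-3.8) node[right,black]{$\pi(D)$};
\draw[thick] (6,6)--(8,4) node[right]{$AA$}--(2,2);
\draw[thick] (3,3)--(6,0) node[right]{$AD$}--(3,-1);
\draw[thick] (3,-1)--(7,-5) node[below]{$DD$}--(9,-3);
\fill (0,0) circle (0.22);
\end{tikzpicture}
\caption{The middles of the three routes for $\ell=2$, projected along the line of vertices. All legs project into the two gray rays.}
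\label{fig:sectors}
\end{figure}

\begin{theorem}\label{thm:four}
Every $n$-vertex graph $G$ of maximum degree four has a drawing in a cube of side $4n$ with three bends per edge, with vertices and bends at integer points, with all segments parallel to long diagonals of the grid cubes, and with all angles equal to $\arccos(-1/3)\approx109.5^\circ$.
\end{theorem}

\begin{proof}
By Petersen's theorem~\cite{Pet91}, the edges of any 4-regular graph can be partitioned into two 2-regular spanning subgraphs. Applying this to a 4-regular supergraph of $G$ and restricting to $G$, we obtain a red and a green subgraph of maximum degree two. Draw the red one by Lemma~\ref{lem:half}. Draw the green one by the same lemma with the numbering reversed, and apply to it the half-turn
\[
(x,y,z)\mapsto(4n+4-x,\ 2n+2-y,\ z).
\]
This returns each vertex $v$ to $P_v$, exchanges the directions $A,D$ with $B,C$, and moves the green edges into the half-space $2y<x$. Hence red and green edges meet only at vertices, and the edges at a vertex leave it in distinct directions from $\{A,B,C,D\}$. Both parts lie in $[2,4n+2]\times[1-n,3n+1]\times[-2n,2n]$.
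\end{proof}

\section{Degree three: two bends from tetrahedra and ears}

A \emph{tripod} is a triple of coplanar unit vectors at $120^\circ$ to each other. Given a placement of the vertices of a cubic graph at distinct points, the \emph{edge directions} at a vertex are the unit vectors $d_1,d_2,d_3$ pointing towards its neighbors. A tripod $a_1,a_2,a_3$ \emph{fits} the vertex if $\angle(a_i,d_i)<60^\circ$ for each $i$. We will find a placement in which every vertex has a fitting tripod, using only two kinds of vertices:
\begin{itemize}
\item A vertex is \emph{straight} if two of its edge directions are opposite.
\item A vertex is a \emph{corner} if its edge directions are at $60^\circ$ to each other, as in a regular tetrahedron.
\end{itemize}

The corners are supplied by a form of Dirac's theorem on subdivisions of $K_4$~\cite{Dir52}. For completeness we include a proof, using the extremal choice familiar from work on non-separating cycles~\cite{TT81}.

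\begin{lemma}\label{lem:k4}
Let $H$ be a connected graph in which every vertex has degree three, except that one vertex $r$ may have degree two. Then $H$ contains a subdivision of $K_4$.
\end{lemma}

\begin{proof}
If there is no exceptional vertex, choose $r$ arbitrarily. The graph $H-r$ has minimum degree at least two, so it has a chordless cycle. Choose such a cycle $Z$ so that the component $R$ of $H-Z$ containing $r$ is as large as possible. Every other component of $H-Z$ is a tree. Indeed, a chordless cycle in such a component would avoid the connected set $R\cup Z$, and would be a better choice than $Z$.

Exactly one edge leaves $Z$ at each of its vertices. If $R$ is the only component of $H-Z$, it receives all of these edges. Otherwise another component, a tree with $t$ vertices, receives $3t-2(t-1)\ge3$ of them. In either case some component $T$ is adjacent to three distinct vertices of $Z$. Join two of them by a path through $T$, and join the third to the interior of this path by a shortest path through $T$. Together with $Z$, these paths form a subdivision of $K_4$.
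\end{proof}

The next step is an ear decomposition in the sense of Whitney~\cite{Whi32}. As in Tutte's barycentric method~\cite{Tut63}, some vertices are fixed in convex position and the others are put between their neighbors. Edges may cross or overlap at this stage.

\begin{lemma}\label{lem:place}
The vertices of any cubic graph $G$ can be placed at distinct points so that each is straight or a corner.
\end{lemma}

\begin{proof}
We grow a set $S$ of placed vertices, initially empty, in which each vertex is already straight or a corner by virtue of its neighbors in $S$. In particular, each vertex of $S$ has at most one neighbor outside $S$. While unplaced vertices remain, let $H$ be a component of $G-S$.

If at least two edges join $H$ to $S$, take two of them. Their ends $u$ and $w$ in $S$ are distinct, so there is a path from $u$ to $w$ whose interior is nonempty and lies in $H$. Place its interior vertices in order at unused points of the segment $uw$. They are all straight.

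Otherwise $H$ contains a subdivision of $K_4$, by Lemma~\ref{lem:k4}. Take a regular tetrahedron that avoids all used points. Place the four branch vertices at its corners, and the other vertices of the subdivision in order along its edges. Each of them is a corner or straight.
\end{proof}

\begin{lemma}\label{lem:fit}
The vertices of any cubic graph can be placed so that no four are coplanar and each has a fitting tripod.
\end{lemma}

\begin{proof}
Take the placement of Lemma~\ref{lem:place} and perturb it slightly so that no four vertices are coplanar. As there are at least four vertices, no three are then collinear. We claim that any sufficiently small such perturbation works.

At a corner, the unperturbed vectors $d_1,d_2,d_3$ are the vertices of an equilateral triangle of side $1$. Its center $o$ is orthogonal to each $d_i-o$, and $|d_i-o|=1/\sqrt3$. The vectors $a_i=\sqrt3\,(d_i-o)$ therefore form a tripod with $a_i\cdot d_i=1/\sqrt3>1/2$. The inequality is strict, so this tripod still fits after the perturbation.

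At a straight vertex, number the unperturbed directions so that $d_1=-d_2$ and $\angle(d_2,d_3)\le90^\circ$. After the perturbation, $\angle(-d_1,d_2)<10^\circ$, and $\theta=\angle(d_2,d_3)$ satisfies $0<\theta<100^\circ$. Let $m$ be the unit vector bisecting the angle between $d_2$ and $d_3$. In the plane of these vectors, take the tripod with $a_1=-m$ and with $a_2$ and $a_3$ on the same sides of $m$ as $d_2$ and $d_3$, respectively. Then
\begin{align*}
\angle(a_2,d_2)=\angle(a_3,d_3)&=60^\circ-\theta/2<60^\circ,\\
\angle(a_1,d_1)=\angle(m,-d_1)&<\theta/2+10^\circ<60^\circ,
\end{align*}
so this tripod fits.
\end{proof}

It remains to add the bends. Placing no four vertices in a plane is the standard way to avoid crossings between straight edges~\cite{CELR97}, and our edges will be nearly straight.

\begin{theorem}\label{thm:three}
Every graph of maximum degree three has a three-dimensional drawing with two bends per edge in which all angles at vertices equal $120^\circ$ and all angles at bends are at least $120^\circ$.
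\end{theorem}

\begin{proof}
It suffices to draw a cubic supergraph. Place its vertices and choose their tripods by Lemma~\ref{lem:fit}. For an edge $uv$, let $a$ and $b$ be the tripod vectors assigned to it at $u$ and at $v$, so that $\angle(a,v-u)<60^\circ$ and $\angle(b,u-v)<60^\circ$. Draw the edge as the path
\[
u,\quad u+\varepsilon a,\quad v+\varepsilon b,\quad v.
\]
The angles at the vertices are those of the tripods. Each of the finitely many remaining requirements holds for all sufficiently small $\varepsilon>0$, as we now show.

As $\varepsilon\to0$, the direction of the middle segment tends to that of $v-u$. The angles at the two bends thus tend to $180^\circ-\angle(a,v-u)$ and $180^\circ-\angle(b,u-v)$, both of which exceed $120^\circ$. The path is simple, since all three segments advance in the direction $v-u$.

The path stays within distance $\varepsilon$ of the segment $uv$. As no four vertices are coplanar, this segment has positive distance from every other vertex and from the segment of every edge sharing no endpoint with $uv$. So the path avoids those vertices and edges.

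For edges sharing the endpoint $u$, consider the open convex cone
\[
K_a=\{p\ne u:\angle(p-u,a)<60^\circ\}.
\]
It contains $u+\varepsilon a$ and $v$, and being open it also contains $v+\varepsilon b$. By convexity it contains the whole path except $u$. The three cones at $u$ are disjoint, because their axes are $120^\circ$ apart. Hence the three edges at $u$ meet only at $u$.
\end{proof}

\section{Conclusions}

We have reproved the optimal angular resolution theorems for degrees three and four, using one routing rule in the first case and three edge shapes and their rotated copies in the second. The constructions suggest some further questions:
\begin{itemize}
\item Can the two-bend drawings of degree-three graphs be chosen so that every bend has angle exactly $120^\circ$, or so that they lie on a small grid?
\item The proof of Theorem~\ref{thm:three} carries over to any 4-regular graph whose vertices can be placed in general position with the edge directions at each vertex less than $\arccos(1/3)$ from the four respective directions of some rotated copy of $A,B,C,D$. Which graphs have such placements? An answer would bear on the question from~\cite{ELMN10} of whether two bends suffice for degree four.
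\end{itemize}

\end{document}
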